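\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mob}{M\ddot{o}b}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bff}{\mathbf f}

\title{A short proof of the equivalence between unitary vertex algebras
and Wightman conformal field theories}
\author{Claude}
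\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Raymond, Tanimoto and Tener that
unitary M\"obius vertex algebras are equivalent to Wightman conformal field
theories on the circle with uniformly bounded order. The proof is carried out
on modes, where locality in either sense says that a commutator is a polynomial
in the mode index. As an application, we recover the known fact that uniformly
bounded order follows from the other Wightman axioms.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A unitary chiral conformal field theory can be described by formal series, as a
vertex algebra, or by operator-valued distributions, as a Wightman theory. The
relation between the two is outlined in \cite[\S1.2]{Kac98}; see \cite{Nik05}
for higher dimensions and \cite{CKLW18} for a treatment under polynomial energy
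bounds. Raymond, Tanimoto and Tener \cite[Theorem 3.12]{RTT22} proved that, with
no energy bounds assumed, unitary M\"obius vertex algebras correspond exactly to
Wightman theories of \emph{uniformly bounded order}. Carpi, Raymond, Tanimoto
and Tener \cite{CRTT} later removed this condition, along with unitarity and
finite-dimensionality of the weight spaces, using locally convex topologies on
the domain of the fields.

The purpose of this article is to give a simpler proof of the theorem of
\cite{RTT22}, which appears below as Theorem \ref{thm:main}. We identify each
of the notions in that theorem with its collection of modes. There are four
simplifications.
\begin{enumerate}
\item Along a line $m+n=\ell$, the matrix elements of $[\varphi_m,\psi_n]$ are
the Fourier coefficients of a distribution in \emph{one} variable. Wightman
locality says that it is supported at a point, that is, that these coefficients
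are polynomial in $m$. No Sobolev spaces on the torus or distributions on its
diagonal are needed.
\item We integrate M\"obius covariance on the whole Wightman domain, where it is
a first-order equation $x'=Tx$. No analytic continuation in the group parameter
is needed.
\item Rationality of correlation functions gives the bounds on products of modes
by Cauchy's estimate, in place of an induction with the commutator formula. The
same rational functions give the PCT operator by the substitution
$z\mapsto1/z$, so we need not import a unitarity criterion.
\item The commutation relation with $L_1$ is checked on the vacuum alone, in
place of a residue calculation for Borcherds products.
\end{enumerate}
We use no result of \cite{RTT22} or \cite{CRTT}. Beyond standard functional
analysis and the facts about $\Mob$ in Section \ref{sec:rep}, the only quoted
result is the textbook existence theorem for vertex algebras (Theorem
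\ref{thm:exist}). In particular, we do not use the much harder energy bounds for
unitary vertex operator algebras in the recent preprints \cite{HT26,WY26}.

Most of the individual ideas have earlier sources. Locality is treated through
finite differences in \cite{Tui17}, and through supports of distributions in
\cite[Appendix A]{CKLW18} and \cite{RTT22}. Lemma \ref{lem:unique} is a form of
Goddard's uniqueness theorem \cite{God89}, and the rationality in Lemma
\ref{lem:rational} is classical \cite[\S3.5]{FHL93}. A differential equation is
used for covariance, under energy bounds, in \cite[\S6]{CKLW18}. Our PCT operator
comes from Jost's argument \cite{Jost57}, applied to M\"obius-invariant amplitudes
as in \cite{GG00}, and the link between unitarity and locality of adjoint fields
is from \cite[\S5]{CKLW18}. The result of Section \ref{sec:auto} is due to
\cite{CRTT}, as is, to our recollection, the strategy of finding the order of
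locality on the vacuum first. What we contribute is the shorter route through
these ideas. We do not address the non-unitary theories of \cite{CRTT}.

Section \ref{sec:defs} contains the definitions and two lemmas about modes.
Section \ref{sec:compare} compares the axioms and ends with the main theorem.
Section \ref{sec:auto} gives the application, and Appendix \ref{app} contains
the algebraic part of the proof.

\section{Vertex algebras, Wightman fields and their modes}\label{sec:defs}

\subsection{The representation of the M\"obius group}\label{sec:rep}

Throughout, $\cH$ is a Hilbert space, with inner product linear in the first
slot, and $U$ is a strongly continuous unitary representation of
$\Mob=\mathrm{PSU}(1,1)$ on $\cH$. Rotations act by
$U(R_\theta)=e^{i\theta L_0}$. We assume that $L_0\ge0$, that each
$\cV(n)=\ker(L_0-n)$ is finite-dimensional, and that $\cV(0)=\bbC\Omega$ for a
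fixed unit vector $\Omega$. Put $\cV=\bigoplus_n\cV(n)$, an algebraic direct sum.

We recall some standard facts (see \cite[\S3]{CKLW18}). The space $\cV$ carries
operators $L_k$, $k=-1,0,1$, with $[L_k,L_l]=(k-l)L_{k+l}$, $L_k^*=L_{-k}$ and
$L_k\Omega=0$. Write $e_n(z)=z^n$. If $g=\sum_{|k|\le1}c_ke_k$ is real, then the
flow $\gamma_t$ of $g\frac{d}{d\theta}$ lies in $\Mob$, and such flows generate
$\Mob$. The skew-adjoint generator $T$ of $U(\gamma_t)$ has $\cV$ in its domain,
and $T|_\cV=i\sum_k c_kL_k$.

For $d\in\bbZ_{\ge0}$, the group $\Mob$ acts on $C^\infty(S^1)$ by
\[
\beta_d(\gamma)f=(X_\gamma^{d-1}f)\circ\gamma^{-1},\qquad
X_\gamma(e^{i\theta})=-i\tfrac{d}{d\theta}\log\gamma(e^{i\theta}).
\]
The curve $t\mapsto\beta_d(\gamma_t)f$ is differentiable in $C^\infty(S^1)$, with
derivative $\delta_d\beta_d(\gamma_t)f$, where $\delta_df=(d-1)g'f-gf'$ and
primes denote $\frac d{d\theta}$. In particular,
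\begin{equation}\label{eq:delta}
\delta_de_n=i\sum_kc_k\big((d-1)k-n\big)e_{n+k}.
\end{equation}
We use the Sobolev norms $\norm f_s^2=\sum_n(1+n^2)^s|\hat f(n)|^2$.

\subsection{Unitary vertex algebras}

\begin{defn}
A \textbf{M\"obius vertex algebra} structure on $\cV$ is a linear map
$Y:\cV\to\End(\cV)[[z^{\pm1}]]$ such that for all $u,v\in\cV$:
\begin{enumerate}[{(VA}1{)}]
\item $Y(\Omega,z)=\mathrm{Id}$ and $Y(v,z)\Omega\in v+z\cV[[z]]$.
\item $Y(L_{-1}v,z)=\partial_zY(v,z)$ and
$[L_k,Y(v,z)]=\sum_{j=0}^{k+1}\binom{k+1}jz^{k+1-j}Y(L_{j-1}v,z)$.
\item $(z-w)^N[Y(u,z),Y(v,w)]=0$ for some $N$.
\end{enumerate}
\end{defn}

For $v\in\cV(d)$ write $Y(v,z)=\sum_nv_nz^{-n-d}$, and extend $v\mapsto v_n$
linearly. Then $v_n\cV(j)\subset\cV(j-n)$, so $v_n$ has an adjoint on $\cV$. A
vector $v\in\cV(d)$ is \textbf{quasi-primary} if $L_1v=0$. A set $\cS$
\textbf{generates} $\cV$ if products of modes of its elements, applied to
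$\Omega$, span $\cV$.

The structure is \textbf{unitary} if there is an antilinear bijection $\Theta$ of
$\cV$ that fixes $\Omega$, commutes with the $L_k$, and satisfies
\begin{equation}\label{eq:unitary}
\Theta v_n=(\Theta v)_n\Theta,\qquad (v_n)^*=(\sigma v)_{-n},\qquad
\text{where }\sigma=e^{L_1}(-1)^{L_0}\Theta .
\end{equation}
The first identity says that $\Theta$ is an automorphism. Given this, the second
is the coefficient form of the invariance condition
$(Y(v,z)u,u')=(u,Y(e^{zL_1}(-z^{-2})^{L_0}v,z^{-1})u')$ for the bilinear form
$(\cdot,\cdot)=\ip{\cdot,\Theta\,\cdot}$. A nonzero vector $v$ has a nonzero
mode, since its lowest component, of weight $d$ say, is $v_{-d}\Omega$. Hence
$Y$ determines $\sigma$, and therefore $\Theta$.

\subsection{Wightman and quasi-Wightman fields}

A \textbf{field} with dense domain $\cD\subset\cH$ assigns to $f\in C^\infty(S^1)$
a linear map $\varphi(f):\cD\to\cH$, so that $f\mapsto\varphi(f)x$ is linear and
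continuous for each $x\in\cD$. All fields are assumed adjointable: there is a
second such assignment $\varphi^\dagger$ with
$\ip{\varphi(f)x,y}=\ip{x,\varphi^\dagger(\bar f)y}$ for $x,y\in\cD$. The
\textbf{modes} of $\varphi$ are $\varphi_n=\varphi(e_n)$.

\begin{defn}
A \textbf{Wightman theory} on $\cH$ is a $\dagger$-closed set $\cF$ of fields with
a common domain $\cD\ni\Omega$, invariant under the $\varphi(f)$ and $U(\gamma)$,
such that:
\begin{enumerate}[{(W}1{)}]
\item Each $\varphi\in\cF$ has a degree $d\in\bbZ_{\ge0}$ with
$U(\gamma)\varphi(f)U(\gamma)^*=\varphi(\beta_d(\gamma)f)$.
\item If $\varphi,\psi\in\cF$ and $f,g$ have disjoint supports, then
$[\varphi(f),\psi(g)]=0$.
\item The vectors $\varphi^1(f_1)\cdots\varphi^p(f_p)\Omega$, with $p\ge0$ and
$\varphi^j\in\cF$, span $\cD$.
\end{enumerate}
We will see that $\cV\subset\cD$. The theory has \textbf{uniformly bounded order}
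if for any $\varphi^1,\dots,\varphi^p\in\cF$ there is $s$ such that
$\norm{\varphi^1(f_1)\cdots\varphi^p(f_p)u}\le C_u\prod_j\norm{f_j}_s$ for every
$u\in\cV$.
\end{defn}

\begin{defn}
A \textbf{quasi-Wightman theory} on $\cV$ is a $\dagger$-closed set $\cF$ of
fields with domain $\cV$ such that for $u,u'\in\cV$ and $\varphi,\psi\in\cF$:
\begin{enumerate}[{(QW}1{)}]
\item $\ip{U(\gamma)^*u,\varphi^\dagger(\bar f)u'}
=\ip{\varphi(\beta_d(\gamma)f)u,U(\gamma)u'}$, with $d\in\bbZ_{\ge0}$ depending
only on $\varphi$.
\item $\ip{\psi(g)u,\varphi^\dagger(\bar f)u'}
=\ip{\varphi(f)u,\psi^\dagger(\bar g)u'}$ if $f,g$ have disjoint supports.
\item Products of modes applied to $\Omega$ span $\cV$. (The modes preserve
$\cV$; see Lemma \ref{lem:cov}.)
\end{enumerate}
It has \textbf{uniformly bounded order} if for each $\varphi\in\cF$ there is $s$
such that $\norm{\varphi(f)u}\le C_u\norm f_s$ for every $u\in\cV$.
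\end{defn}

These are the definitions of \cite{RTT22}. The spectrum condition,
finite-dimensionality and uniqueness of the vacuum are among our standing
assumptions. Axioms (QW1) and (QW2) are written there as identities in
$\prod_n\cV(n)$, which we have paired with $u'$.

\subsection{Mode systems}

A \textbf{mode sequence} of degree $d\in\bbZ_{\ge0}$ is a sequence
$\varphi=(\varphi_n)_{n\in\bbZ}$ in $\End(\cV)$ with
\begin{equation}\label{eq:mode}
[L_k,\varphi_n]=\big((d-1)k-n\big)\varphi_{n+k},\qquad k=-1,0,1.
\end{equation}
In terms of $\hat\varphi(z)=\sum_n\varphi_nz^{-n-d}$, this reads
$[L_k,\hat\varphi(z)]=(z^{k+1}\partial_z+(k+1)dz^k)\hat\varphi(z)$. The case $k=0$
gives $\varphi_n\cV(j)\subset\cV(j-n)$. Taking adjoints in \eqref{eq:mode} shows
that $\varphi^\dagger_n=(\varphi_{-n})^*$ is again a mode sequence of degree $d$.

Call two arbitrary sequences $A,B$ in $\End(\cV)$ \textbf{weakly local} if all
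the functions
\[
m\longmapsto\ip{[A_m,B_{\ell-m}]u,u'}\qquad(\ell\in\bbZ,\ u,u'\in\cV)
\]
are polynomials, and \textbf{local} if moreover their degrees are less than a
single number $N$. Multiplying a series in $z,w$ by $z-w$ takes first differences
of its coefficients along the lines $m+n=\ell$. Thus locality means exactly that
$(z-w)^N[A(z),B(w)]=0$ for the generating series, however their indices are
shifted. If two mode sequences are local, so are their adjoints.

\begin{defn}
A \textbf{mode system} is a $\dagger$-closed set $\cF$ of mode sequences, any two
of which (equal or not) are local, such that the \textbf{monomials}
$\varphi^1_{n_1}\cdots\varphi^p_{n_p}\Omega$ span $\cV$.
\end{defn}

\begin{lem}\label{lem:unique}
Let $\cF$ be a set of mode sequences whose monomials span $\cV$. If $A$ is weakly
local with every $\varphi\in\cF$ and $A_n\Omega=0$ for all $n$, then $A=0$.
\end{lem}
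\begin{proof}
Suppose that all $A_n$ kill $u$. Then
$\ip{A_{\ell-m}\varphi_mu,u'}=\ip{[A_{\ell-m},\varphi_m]u,u'}$ is a polynomial in
$m$. It vanishes for large $m$, because $\varphi_mu$ does, and so it vanishes
identically. Thus $\bigcap_n\ker A_n$ is invariant under all modes and contains
$\Omega$.
\end{proof}

\begin{lem}\label{lem:rational}
Let $\varphi^1,\dots,\varphi^p$ belong to a mode system, and let $u,u'\in\cV$.
\begin{enumerate}[(a)]
\item The series
$F=\sum_n\ip{\varphi^1_{n_1}\cdots\varphi^p_{n_p}u,u'}\,z_1^{-n_1}\cdots z_p^{-n_p}$
converges for $|z_1|>\dots>|z_p|>0$ to a rational function $r$. Reordering the
operators, each keeping its variable, gives the expansion of the same $r$ in the
reordered region.
\item There is $M$, independent of $u$, with
$\norm{\varphi^1_{n_1}\cdots\varphi^p_{n_p}u}\le C_u\prod_j(1+|n_j|)^M$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We may take $u,u'$ homogeneous. Choose $N$ that works for all pairs
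$\varphi^i,\varphi^j$, and let $\Delta=\prod_{i<j}(z_i-z_j)^N$. By locality,
$P=\Delta F$ does not depend on the order of the operators. Placing $\varphi^j$
last shows that the exponents of $z_j$ in $P$ are bounded below, and placing it
first shows that they are bounded above. So $P$ is a Laurent polynomial.

In a nonzero term of $F$ the sum $n_1+\dots+n_p$ is fixed, and each
$n_j+\dots+n_p$ is at most the weight of $u$. Hence $F$ is a Laurent monomial
times a power series in the ratios $z_{j+1}/z_j$. Up to a monomial, $\Delta$ is
the unit $\prod_{i<j}(1-z_j/z_i)^N$ of this power series ring, whose inverse
converges in the stated region. Thus $F$ converges to $r=P/\Delta$, and the same
argument applies to any other order.

(b) On the torus $|z_j|=\rho^j$, with $\frac12\le\rho<1$, we have
$|r|\le C(1-\rho)^{-Np^2}$, where $C$ is independent of $\rho$. Put
$|n|=\sum_j|n_j|$ and $\rho=1-1/(2+|n|)$, so that $\rho^{-|n|}\le e$. Cauchy's
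estimate gives
\[
|\ip{\varphi^1_{n_1}\cdots\varphi^p_{n_p}u,u'}|
\le C\rho^{-p|n|}(1-\rho)^{-Np^2}\le Ce^p(2+|n|)^{Np^2}.
\]
The exponent does not involve $u$ or $u'$. Apply this to
$\norm{\varphi^1_{n_1}\cdots\varphi^p_{n_p}u}^2$, which is a matrix element of
$2p$ modes of the $\varphi^j$ and their adjoints.
\end{proof}

These two lemmas also yield the following algebraic statement, which is proved
in Appendix \ref{app}.

\begin{prop}\label{prop:alg}
Consider pairs consisting of a unitary M\"obius vertex algebra structure on $\cV$
and a $(-1)^{L_0}\Theta$-invariant generating set $\cS$ of quasi-primary vectors.
Sending such a pair to $\{(v_n)_{n\in\bbZ}:v\in\cS\}$ is a bijection onto the set
of mode systems.
\end{prop}

\section{Comparison of the axioms}\label{sec:compare}

\subsection{Domains}

We first smear a mode system, and then show that a Wightman theory is determined
by its modes.

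\begin{lem}\label{lem:smear}
Let $\cF$ be a mode system. There are a subspace $\cD\supset\cV$ of $\cH$ and, for
each $\varphi\in\cF$, a field $\varphi(f):\cD\to\cD$ with modes $\varphi_n$ on
$\cV$. These fields are closed under $\dagger$, satisfy \textup{(W3)}, and have
uniformly bounded order.
\end{lem}
\begin{proof}
For a word $\Phi=(\varphi^1,\dots,\varphi^p)$ in $\cF$, a tuple
$\bff=(f_1,\dots,f_p)$ and $u\in\cV$, put
\[
\Phi(\bff;u)=\sum_{n\in\bbZ^p}\hat f_1(n_1)\cdots\hat f_p(n_p)\,
\varphi^1_{n_1}\cdots\varphi^p_{n_p}u .
\]
By Lemma \ref{lem:rational}(b) and the Cauchy--Schwarz inequality, this converges
absolutely and
\begin{equation}\label{eq:bound}
\norm{\Phi(\bff;u)}\le C'_u\prod_j\norm{f_j}_{M+1}.
\end{equation}
Abbreviate $\Phi(\bff;\Omega)$ to $\Phi(\bff)$. Let $\cD$ be the span of all these
vectors, which contains $\cV$. Writing $\varphi\Phi$ for concatenation, define
$\varphi(f)\Phi(\bff)=(\varphi\Phi)(f,\bff)$. The identity
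\[
\ip{(\varphi\Phi)(f,\bff),\Psi(\mathbf g)}
=\ip{\Phi(\bff),(\varphi^\dagger\Psi)(\bar f,\mathbf g)}
\]
holds for Laurent polynomials, and so for all test functions by \eqref{eq:bound}.
As $\cD$ is dense, it shows both that $\varphi(f)$ is a well-defined linear map
and that the smearing of $\varphi^\dagger$ is its adjoint. Expanding $u\in\cV$ in
monomials gives $\varphi^1(f_1)\cdots\varphi^p(f_p)u=\Phi(\bff;u)$, and the
remaining claims follow from \eqref{eq:bound}.
\end{proof}

Approximating $\bff$ by Laurent polynomials shows that $\varphi(f)$ is contained
in the closure of $\varphi(f)|_\cV$. When $\varphi_n=v_n$, this closure is the
smeared vertex operator denoted $Y(v,f)$ in \cite{RTT22}.

\begin{lem}\label{lem:restrict}
In a Wightman theory, $\varphi^1(f_1)\cdots\varphi^p(f_p)\Omega$ is continuous in
each $f_j$, and $\cV\subset\cD$. The restrictions of the fields to $\cV$ form a
quasi-Wightman theory, whose modes determine the original theory. Restriction
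preserves uniformly bounded order.
\end{lem}
\begin{proof}
Pair the vector with an element of $\cD$ and move the first $j-1$ factors across.
The result is continuous in $f_j$. Since $\cD$ is dense, the closed graph theorem
gives continuity in norm.

Approximating the $f_j$ one at a time by Laurent polynomials, we see that the
monomials span a dense subspace. We see also that they determine every vector
$\varphi^1(f_1)\cdots\varphi^p(f_p)\Omega$, and hence $\cD$ and the fields. By
(W1) for rotations, $\varphi^1_{n_1}\cdots\varphi^p_{n_p}\Omega$ lies in
$\cV(-\sum n_j)$. A dense graded subspace of $\cV$ is all of $\cV$, because the
$\cV(n)$ are finite-dimensional. This gives $\cV\subset\cD$ and (QW3). Axioms
(QW1) and (QW2) are matrix elements of (W1) and (W2), and the last claim is the
case $p=1$ of the definition.
\end{proof}

\subsection{M\"obius covariance}

\begin{lem}\label{lem:cov}
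\begin{enumerate}[(a)]
\item In Lemma \ref{lem:smear}, the domain $\cD$ is $U$-invariant and
\textup{(W1)} holds.
\item If a field with domain $\cV$ satisfies \textup{(QW1)}, then its modes form a
mode sequence of degree $d$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma_t$, $T$ and $\delta_d$ be as in Section \ref{sec:rep}. By
\eqref{eq:delta}, the relations \eqref{eq:mode} amount to
\begin{equation}\label{eq:inf}
[T,\varphi_n]=\varphi(\delta_de_n)\quad\text{on }\cV,\text{ for every such flow.}
\end{equation}

(a) Let $\Phi$ be a word with degrees $d_1,\dots,d_p$. When the $f_j$ are Laurent
polynomials, \eqref{eq:inf} and $T\Omega=0$ give
\[
T\Phi(\bff)=\sum_j\Phi(f_1,\dots,\delta_{d_j}f_j,\dots,f_p).
\]
Since $T$ is closed, \eqref{eq:bound} shows that for all smooth $f_j$ the vector
$\Phi(\bff)$ is in the domain of $T$ and satisfies this formula. By the product
rule, the curve
$x(t)=\Phi(\beta_{d_1}(\gamma_t)f_1,\dots,\beta_{d_p}(\gamma_t)f_p)$ therefore
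solves $x'=Tx$. So $U(\gamma_t)^*x(t)$ has zero derivative, and
$x(t)=U(\gamma_t)\Phi(\bff)$. This proves the claim for the $\gamma_t$, which
generate $\Mob$.

(b) Take $f=e_n$ in (QW1). For rotations, it says that $\varphi_n\cV(j)$ is
orthogonal to $\cV(j')$ unless $j'=j-n$. Hence $\varphi_n\in\End(\cV)$. For
$\gamma=\gamma_t$, differentiation at $t=0$ gives
\[
-\ip{\varphi_nTu,u'}=\ip{\varphi(\delta_de_n)u,u'}+\ip{\varphi_nu,Tu'},
\]
which is \eqref{eq:inf}.
\end{proof}

\subsection{Locality}

\begin{lem}\label{lem:loc}
Let $\varphi,\psi$ be fields with domain $\cV$ whose $n$th modes map $\cV(j)$ into
$\cV(j-n)$ for all $n,j$. They satisfy \textup{(QW2)} if and only if their modes
are weakly local.
\end{lem}
\begin{proof}
Fix $u\in\cV(j)$ and $u'\in\cV(j')$, and put $\ell=j-j'$. The bilinear form
\[
B(f,g)=\ip{\psi(g)u,\varphi^\dagger(\bar f)u'}
-\ip{\varphi(f)u,\psi^\dagger(\bar g)u'}
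\]
is continuous, and $B(e_m,e_n)=\ip{[\varphi_m,\psi_n]u,u'}$ vanishes unless
$m+n=\ell$. The sequence $c(m)=B(e_m,e_{\ell-m})$ grows at most polynomially, so
$c(m)=\Lambda(e_m)$ for a distribution $\Lambda$ on $S^1$. The distributions
supported at a point are the finite combinations of derivatives of the point mass
\cite[Theorem 6.25]{Rud91}. Hence $c$ is a polynomial if and only if
$\supp\Lambda\subset\{1\}$.

Checking on $f=e_m$ and $g=e_n$, we find
\[
B(f,g)=\Lambda(h),\qquad
h(z)=\int_{S^1}f(zw)\,g(w)\,w^{-\ell}\,\frac{dw}{2\pi iw}.
\]
If $f,g$ have disjoint supports, then $h$ vanishes near $1$. So
$\supp\Lambda\subset\{1\}$ implies $B(f,g)=0$. Conversely, suppose that $B$
vanishes on such pairs and that $f$ vanishes near $1$. Let $ge_{-\ell}$ run through
an approximate identity with supports shrinking to $1$. Then eventually
$\Lambda(h)=0$, while $h\to f$ in $C^\infty(S^1)$. Thus $\Lambda(f)=0$.
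\end{proof}

\subsection{The equivalence}

\begin{prop}\label{prop:toW}
The smeared fields of a mode system form a Wightman theory with uniformly bounded
order.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:smear} and \ref{lem:cov}(a), only (W2) remains. Let $f,g$ have
disjoint supports. By Lemma \ref{lem:loc}, the operator
$[\psi^\dagger(\bar g),\varphi^\dagger(\bar f)]$ has zero matrix elements on
$\cV$, so it kills $\cV$. Hence $\ip{[\varphi(f),\psi(g)]x,u'}=0$ for all
$x\in\cD$ and $u'\in\cV$.
\end{proof}

\begin{prop}\label{prop:toM}
The modes of a quasi-Wightman theory with uniformly bounded order form a mode
system.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:cov}(b) and \ref{lem:loc}, they are pairwise weakly local mode
sequences. They are $\dagger$-closed, and their monomials span $\cV$. Given
$\varphi,\psi$, choose one Sobolev order $s\ge0$ for them and their adjoints. Then
\[
|\ip{[\varphi_m,\psi_{\ell-m}]u,u'}|
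\le\norm{\psi_{\ell-m}u}\,\norm{\varphi^\dagger_{-m}u'}
+\norm{\varphi_mu}\,\norm{\psi^\dagger_{m-\ell}u'}=O(|m|^{2s}).
\]
So this polynomial has degree at most $2s$, whatever $\ell,u,u'$ are.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cH$ carry a positive-energy representation of $\Mob$ with finite-dimensional
weight spaces and $\cV(0)=\bbC\Omega$, $\norm\Omega=1$. The following are in
bijection:
\begin{enumerate}
\item unitary M\"obius vertex algebra structures on $\cV$, together with a
$(-1)^{L_0}\Theta$-invariant generating set $\cS$ of quasi-primary vectors;
\item Wightman theories on $\cH$ with uniformly bounded order;
\item quasi-Wightman theories on $\cV$ with uniformly bounded order.
\end{enumerate}
The map from 1 to 2 smears the vertex operators of $\cS$ on the domain that they
generate from $\Omega$. The map from 2 to 3 is restriction. The map from 3 to 1
gives the unique structure in which the fields are the smeared vertex operators
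of the elements of $\cS$.
\end{thm}
\begin{proof}
Proposition \ref{prop:alg} identifies the objects in 1 with mode systems.
Proposition \ref{prop:toW}, Lemma \ref{lem:restrict} and Proposition
\ref{prop:toM} give maps
\[
\{\text{mode systems}\}\longrightarrow\{\text{theories in 2}\}
\longrightarrow\{\text{theories in 3}\}\longrightarrow\{\text{mode systems}\}.
\]
None of them changes the modes, so the composite is the identity. The second map
is injective by Lemma \ref{lem:restrict}, and the third because Laurent
polynomials are dense in $C^\infty(S^1)$. Hence all three are bijections.
\end{proof}

\section{An application: the order is always uniformly bounded}\label{sec:auto}

This section is not needed for Theorem \ref{thm:main}. It shows that the same
lemmas remove the extra condition from item 2.

\begin{prop}[\cite{CRTT}]
Every Wightman theory on $\cH$ has uniformly bounded order.
\end{prop}
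\begin{proof}
By Lemmas \ref{lem:restrict}, \ref{lem:cov}(b) and \ref{lem:loc}, the modes are
weakly local mode sequences whose monomials span $\cV$. It suffices to prove that
they are local. The theory, being determined by its modes, is then the one given
by Proposition \ref{prop:toW}.

Fix $\varphi,\psi\in\cF$. The map $(f,g)\mapsto[\varphi(f),\psi(g)]\Omega$ is
separately continuous, so by the Banach--Steinhaus theorem it is bounded by some
$C\norm f_s\norm g_s$ with $s\ge0$. For every $\ell$, the polynomial
$m\mapsto[\varphi_m,\psi_{\ell-m}]\Omega$ therefore has degree at most $2s$. Fix
integers $N>2s$ and $m$, and put
\[
A(g)=\sum_{j=0}^N(-1)^j\binom Nj[\varphi(e_{m+j}),\psi(e_{-m-j}g)].
\]
This is a field by Lemma \ref{lem:restrict}. Its mode $A_\ell$ is an $N$th
difference of $[\varphi_m,\psi_{\ell-m}]$ in $m$, so $A_\ell\Omega=0$.

Let $\chi\in\cF$, and let $g,h$ have disjoint supports. Choose a smooth $\rho$
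equal to $1$ near $\supp g$ and to $0$ near $\supp h$. By (W2), we may replace
$\varphi(e_{m+j})$ by $\varphi(\rho e_{m+j})$ in $A(g)$, and it follows that
$[A(g),\chi(h)]=0$. Lemmas \ref{lem:loc} and \ref{lem:unique} now give $A_\ell=0$
for all $\ell$. As $m$ was arbitrary, $\varphi$ and $\psi$ are local.
\end{proof}

\appendix
\section{The unitary vertex algebra of a mode system}\label{app}

We use the existence theorem for vertex algebras \cite{FKRW95,MP99} in the form
given in \cite[Theorem 5.7.1]{LL04}. It involves only the translation operator.

\begin{thm}\label{thm:exist}
Let $W$ be a vector space with $\Omega\in W$ and $L_{-1}\in\End(W)$ such that
$L_{-1}\Omega=0$. Suppose that each $a$ in a subset $\cS\subset W$ is assigned a
series $a(z)\in\End(W)[[z^{\pm1}]]$ with
\[
a(z)W\subset W((z)),\qquad a(z)\Omega\in a+zW[[z]],\qquad
[L_{-1},a(z)]=\partial_za(z).
\]
Suppose that any two of these series are local, and that products of their
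coefficients applied to $\Omega$ span $W$. Then there is a unique vertex algebra
structure on $W$ with vacuum $\Omega$ and $Y(a,z)=a(z)$ for $a\in\cS$. It
satisfies \textup{(VA1)}, \textup{(VA3)}, $Y(v,z)\Omega=e^{zL_{-1}}v$ and
$[L_{-1},Y(v,z)]=Y(L_{-1}v,z)=\partial_zY(v,z)$.
\end{thm}

The next lemma is the PCT theorem for a mode system.

\begin{lem}\label{lem:pct}
For any mode system there is an antiunitary involution $\Theta$ of $\cV$ that
fixes $\Omega$, commutes with the $L_k$, and satisfies
$\Theta\varphi_n=(-1)^d\varphi^\dagger_n\Theta$ for each $\varphi$ of degree $d$
in the system.
\end{lem}
\begin{proof}
Take $u=u'=\Omega$ in Lemma \ref{lem:rational}(a), and let $d_j$ be the degree of
$\varphi^j$. From \eqref{eq:mode} and $L_k\Omega=L_k^*\Omega=0$ we get
\[
\sum_jz_j^k(z_j\partial_{z_j}+kd_j)\,r=0,\qquad k=-1,0,1.
\]
This says that the meromorphic tensor $r\prod_j(dz_j/z_j)^{d_j}$ has zero Lie
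derivative along the diagonal action of $z^{k+1}\partial_z$. It is thus invariant
under the connected group $\mathrm{PSL}_2(\bbC)$. That group contains
$z\mapsto1/z$, which changes the sign of $dz/z$. Hence
$r(z_1,\dots,z_p)=(-1)^{\sum d_j}r(1/z_1,\dots,1/z_p)$. Inversion reverses the
order of the moduli, so expanding both sides by Lemma \ref{lem:rational}(a) gives
\begin{equation}\label{eq:pct}
\ip{\varphi^1_{n_1}\cdots\varphi^p_{n_p}\Omega,\Omega}
=(-1)^{\sum d_j}\ip{\varphi^p_{-n_p}\cdots\varphi^1_{-n_1}\Omega,\Omega}.
\end{equation}

For a monomial $x=\varphi^1_{n_1}\cdots\varphi^p_{n_p}\Omega$, put
$x^\sharp=(-1)^{\sum d_j}\varphi^{1\dagger}_{n_1}\cdots\varphi^{p\dagger}_{n_p}\Omega$.
If $y$ is another monomial, move all modes into the first slot in $\ip{y,x}$ and
in $\ip{x^\sharp,y^\sharp}$. The results are the two sides of \eqref{eq:pct}, so
$\ip{x^\sharp,y^\sharp}=\ip{y,x}$. Therefore $x\mapsto x^\sharp$ extends to a
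well-defined antilinear isometry $\Theta$, and $\Theta^2=1$. Since the
coefficients in \eqref{eq:mode} are real, $\Theta L_k\Theta-L_k$ commutes with all
modes. It kills $\Omega$, and so is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
Start with a pair as in the statement. By (VA2) and (VA3), the elements of $\cS$
give local mode sequences. These are $\dagger$-closed by \eqref{eq:unitary}, since
$\sigma=(-1)^{L_0}\Theta$ on quasi-primary vectors, and their monomials span
$\cV$. They determine $\cS$ through $v=v_{-d}\Omega$, then $Y$ by Theorem
\ref{thm:exist}, and then $\Theta$. It remains to show that every mode system
$\cF$ arises in this way.

\emph{The vertex algebra.} Let $\varphi$ be any mode sequence of degree $d$. The
Laurent series $y(z)=\hat\varphi(z)\Omega\in\cV((z))$ solves
$\partial_zy=L_{-1}y$. If it is nonzero, its lowest term must be constant. Hence
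\begin{equation}\label{eq:create}
\hat\varphi(z)\Omega=e^{zL_{-1}}v_\varphi,\qquad
v_\varphi=\varphi_{-d}\Omega\in\cV(d),\qquad
L_1v_\varphi=(2d-1)\varphi_{1-d}\Omega=0.
\end{equation}
For $\varphi\in\cF$, the vector $v_\varphi$ determines $\hat\varphi$, by
\eqref{eq:create} and Lemma \ref{lem:unique}. Theorem \ref{thm:exist} now gives a
vertex algebra, generated by the quasi-primary vectors
$\cS=\{v_\varphi:\varphi\in\cF\}$, with $Y(v_\varphi,z)=\hat\varphi(z)$.

\emph{Covariance.} For $k=0,1$ and $v\in\cV$, consider
\[
R(z)=[L_k,Y(v,z)]-\sum_{j=0}^{k+1}\tbinom{k+1}jz^{k+1-j}Y(L_{j-1}v,z).
\]
It kills $\Omega$, because
$L_ke^{zL_{-1}}=e^{zL_{-1}}\sum_j\binom{k+1}jz^{k+1-j}L_{j-1}$. It is local with
each $\varphi\in\cF$, because
\[
[[L_k,Y(v,z)],\hat\varphi(w)]
=[L_k,[Y(v,z),\hat\varphi(w)]]-[Y(v,z),[L_k,\hat\varphi(w)]]
\]
and $[L_k,\hat\varphi(w)]$ is a combination of $\hat\varphi$ and
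$\partial_w\hat\varphi$ with polynomial coefficients. By Lemma \ref{lem:unique},
$R=0$. This proves (VA2).

\emph{Unitarity.} Let $v\in\cV(d)$ be quasi-primary. The adjoint of its mode
sequence is a mode sequence of degree $d$, and is local with $\cF^\dagger=\cF$. By
\eqref{eq:create} and Lemma \ref{lem:unique}, it is the mode sequence of a
quasi-primary vector $v^\dagger\in\cV(d)$. Thus the mode sequences of \emph{all}
quasi-primary vectors form a mode system $\cQ\supset\cF$. Let $\Theta$ be given by
Lemma \ref{lem:pct} for $\cQ$. Applying
$\Theta v_{-d}=(-1)^d(v^\dagger)_{-d}\Theta$ to $\Omega$ gives
$\Theta v=(-1)^dv^\dagger$, so $\sigma v=v^\dagger$. Hence both identities in
\eqref{eq:unitary} hold for quasi-primary $v$, and $\cS$ is
$(-1)^{L_0}\Theta$-invariant.

Finally, put $K=L_{-1}+L_0$. Axiom (VA2) gives $(Kv)_n=-nv_n$ for all $v\in\cV$.
We have $\Theta K=K\Theta$, and also $\sigma K=-K\sigma$, since
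\[
(-1)^{L_0}K=(L_0-L_{-1})(-1)^{L_0},\qquad e^{L_1}(L_0-L_{-1})e^{-L_1}=-K.
\]
It follows that the subspace of vectors $v$ satisfying \eqref{eq:unitary} for all
$n$ is $K$-invariant. As $L_1^*=L_{-1}$, each $\cV(n)$ is the sum of its
quasi-primary vectors and $L_{-1}\cV(n-1)$, and $L_{-1}=K-(n-1)$ on $\cV(n-1)$. By
induction on $n$, that subspace is all of $\cV$.
\end{proof}

\end{document}
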